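\documentclass[11pt]{article}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,dsfont}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Pf}{\mathbb{P}}
\newcommand{\Ef}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\indi}[1]{\mathds{1}_{\{#1\}}}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}

\title{A short proof of the quenched invariance principle for sub-ballistic biased random walks in random conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a biased random walk in heavy-tailed random conductances, once rescaled, converges to a Fractional Kinetics in almost every environment. The proof starts from the annealed limit, needs neither joint regeneration levels nor heat kernel bounds, and is the same in every dimension $d\ge 2$.
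\end{abstract}

\section{Introduction}

A biased random walk in i.i.d.\ positive conductances on $\Zd$ is transient in the direction of the bias, and Fribergh \cite{Fri13} showed that its speed vanishes exactly when the conductances have infinite mean. For regularly varying tails, Fribergh and Kious \cite{FK18} identified the annealed scaling limit: an inverse stable subordinator in the direction of escape and a Fractional Kinetics in the orthogonal directions.

The usual way to turn an annealed limit into a quenched one is due to Bolthausen and Sznitman \cite{BS02}, and it was adapted to trap models by Mourrat \cite{Mou11}. One shows that quenched expectations concentrate, fast enough along a subsequence of scales. For ballistic walks, Berger and Zeitouni \cite{BZ08} and Rassoul-Agha and Sepp\"al\"ainen \cite{RS09} proved quenched invariance principles by showing that two walks in the same environment rarely meet.

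For the present model the quenched limit was obtained by Fribergh, Lions and Scali \cite{FLS22} when $d\ge5$. They construct joint regeneration levels for two walks, prove tail bounds and a Markov property for these levels, and use a heat kernel estimate to show that the walks eventually separate. De Ambroggio and Scali \cite{DS25} reached all $d\ge2$. They build on the same joint structure, and add an intersection bound, martingale arguments for the position and for the clock, and a step that decouples deep traps from intersections.

This article gives another proof of the theorem of \cite{FLS22,DS25}, in which no joint regeneration structure is built. No result of these two papers is used. Apart from textbook facts, the only input is Theorem~\ref{thm:FK} below. It collects annealed statements about a single walk from \cite{FK18}, on which both earlier proofs also rely.

\subsection{The model and the main result}

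Let $d\ge2$. Under $\bP$, the environment $\omega=(c_*(e))_{e}$ is an i.i.d.\ family of $(0,\infty)$-valued variables indexed by the nearest neighbour edges of $\Zd$, with
\[
\bP(c_*(e)\ge u)=L(u)u^{-\gamma},
\]
where $\gamma\in(0,1)$ and $L$ varies slowly at infinity. The bias is $\ell=\lambda\vec\ell$, with $\lambda>0$ and $\vec\ell\in\mathbb S^{d-1}$. Under the quenched law $P_x^\omega$, the walk $(X_n)_{n\ge0}$ is the Markov chain started at $x$ which jumps from $y$ to a neighbour $z$ with probability
\[
p^\omega(y,z)=\frac{c_*([y,z])\,e^{(y+z)\cdot\ell}}{\sum_{z'\sim y}c_*([y,z'])\,e^{(y+z')\cdot\ell}}.
\]
The annealed law is $\Pf_x=\bE[P_x^\omega(\cdot)]$. We write $D^d([0,T])$ for the c\`adl\`ag functions $[0,T]\to\mathbb R^d$, and $S^{-1}(t)=\inf\{s:S(s)>t\}$ for a non-decreasing function $S$.

\begin{theorem}\label{thm:main}
Let $d\ge2$. There are a vector $v_0\in\mathbb S^{d-1}$ with $v_0\cdot\vec\ell>0$, a constant $C_\infty>0$ and a $d\times d$ matrix $M_d$ of rank $d-1$, all deterministic, such that for $\bP$-almost every $\omega$ and every $T>0$, under $P_0^\omega$,
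\begin{align}
\left(\frac{X_{\floor{nt}}}{n^\gamma/L(n)}\right)_{0\le t\le T}&\overset{(\mathrm d)}{\longrightarrow}\left(v_0C_\infty^{-\gamma}\mathcal S_\gamma^{-1}(t)\right)_{0\le t\le T},\label{eq:main1}\\
\left(\frac{X_{\floor{nt}}-(X_{\floor{nt}}\cdot v_0)v_0}{\sqrt{n^\gamma/L(n)}}\right)_{0\le t\le T}&\overset{(\mathrm d)}{\longrightarrow}\left(M_dB_{\mathcal S_\gamma^{-1}(t)}\right)_{0\le t\le T}.\label{eq:main2}
\end{align}
Here $B$ is a standard $d$-dimensional Brownian motion and $\mathcal S_\gamma$ is an independent $\gamma$-stable subordinator. The space $D^d([0,T])$ carries the uniform topology in \eqref{eq:main1} and the $J_1$-topology in \eqref{eq:main2}.
\end{theorem}

\subsubsection{Quenched convergence via bounded differences}

The regeneration times of \cite{FK18}, recalled in Section~\ref{sec:blocks}, cut the trajectory into blocks $\xi_0,\xi_1,\dots$ Under $\Pf_0$ the blocks are independent, and $\xi_1,\xi_2,\dots$ have a common law $\nu$ on a countable set $\mathbb B$. We deduce Theorem~\ref{thm:main} from one inequality.

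\begin{theorem}\label{thm:conc}
There is a constant $C$ with the following property. Let $n\ge1$, $F\colon\mathbb B^n\to[-1,1]$ and $\delta\colon\mathbb B\to[0,\infty)$. Assume that replacing any one argument $b$ of $F$ by $b'$ changes its value by at most $\delta(b)+\delta(b')$. Then
\[
\bE\,\big|E_0^\omega[F(\xi_1,\dots,\xi_n)]-\Ef_0[F(\xi_1,\dots,\xi_n)]\big|\le Cn^{3/8}\,\nu(\delta^2)^{1/2}+Cn^{-1}.
\]
\end{theorem}

The Efron--Stein inequality would give $n^{1/2}$ in place of $n^{3/8}$, and any smaller exponent suffices for us. Indeed, for a bounded Lipschitz functional of the rescaled position and clock one can take $\nu(\delta^2)\le C/n$. The position, the clock, their joint law and tightness are therefore handled together, and deep traps need no separate treatment.

\subsubsection{Sketch of proof}

The proof of Theorem~\ref{thm:conc} has two parts.

\medskip
\noindent\textbf{Common ladder points} (Section~\ref{sec:ladder}). If two walks in the same environment have a ladder point at the very same vertex, then the environment ahead of that vertex is fresh for both. A last-exit decomposition then bounds the mean number of such vertices below level $N$ by $C/r_N$, where $r_N$ is the probability that two walks leave a common ladder point and stay apart for $N$ levels. Walks that stay apart see independent conductances, so a one-dimensional martingale estimate gives $r_N\ge cN^{-2/3}$. We never have to follow the two walks after they have met, and this is why joint regeneration levels are not needed.

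\medskip
\noindent\textbf{Orthogonality} (Section~\ref{sec:conc}). We expand $F-\Ef_0[F]$ into martingale differences along the blocks, take quenched expectations, and group the terms by the vertex at which the block starts. Up to a small error, the terms of distant vertices are orthogonal in $L^2(\bP)$. The sum of their squares is controlled by the number of common ladder points. Other intersections play no role.

\medskip
Several ideas are borrowed. The passage through a subsequence comes from \cite{BS02,Mou11}. That a sublinear number of intersections is enough, and that walks which do not meet can be put in independent environments, is taken from \cite{BZ08,RS09}. For this model, \cite{DS25} proves an intersection bound of order $N^{1/2+\varepsilon}$, which is sharper than ours. Last-exit decompositions are classical \cite{DE51}; see \cite{HH20} for their use on collisions in a random environment. The test function in Lemma~\ref{lem:indep} is in the style of Lamperti \cite{Lam60}. Our expansion (a quenched past, one centred block, an annealed future) is close to Sinai's expansion for polymers \cite{Sin95}, in the form given to it by Ioffe and Velenik \cite{IV12,IV13}. The contribution of this article is to combine these ideas so that only common ladder points have to be counted.

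\section{Notations}

We write $\|\cdot\|$ for the Euclidean norm, and call $h(x)\coloneqq x\cdot\vec\ell$ the \emph{level} of $x$. The coordinate vectors are ordered and oriented so that $h(e_1)\ge\dots\ge h(e_d)\ge0$. Put $\kappa\coloneqq h(e_1)\in(0,1]$. The levels of two neighbours differ by at most $\kappa$. Let $\mathcal E_x$ be the set of edges incident to $x$, and
\[
\mathcal L^x\coloneqq\mathcal E_x\cup\{[y,z]:h(y)\le h(x)\text{ and }h(z)\le h(x)\}.
\]
A function of $\omega$ \emph{depends only on} a set of edges if it is measurable with respect to their conductances.

Given a parameter $K\ge1$, a vertex $x$ is \emph{open} if $c_*(e)\in[1/K,K]$ for all $e\in\mathcal E_x$. The environment $\omega^x$ is obtained from $\omega$ by setting $c_*=K$ on $\mathcal E_x$.

For a measure $\mu$, we write $\mu(f)$ for the integral of $f$ and $\mu(f;A)$ for $\mu(f\mathds 1_A)$. On a countable set, $\|\mu\|_1\coloneqq\sum_b|\mu(b)|$. The constants $c,C\in(0,\infty)$ may depend on $d$, $\ell$, $K$ and the law of $c_*$, and may change from line to line.

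\section{Regeneration blocks}\label{sec:blocks}

This section concerns a single walk. We recall the construction of \cite[Section~5]{FK18}, which follows Sznitman and Zerner \cite{SZ99}, and express it through the weights of finite paths. Lemma~\ref{lem:weights} and formula \eqref{eq:factor} are the quenched facts behind \cite[Theorem~5.4]{FK18}. We include their short proofs.

\subsection{The enhanced walk and its paths}

For $y\sim z$ let
\[
p_K^\omega(y,z)\coloneqq\frac{(c_*([y,z])\wedge K^{-1})\,e^{(y+z)\cdot\ell}}{\sum_{z'\sim y}(c_*([y,z'])\vee K)\,e^{(y+z')\cdot\ell}}\le p^\omega(y,z).
\]
The $n$-th step of the walk is given a \emph{coin} $\varepsilon_n\in\{0,1\}$. From $y$, the walk moves to $z$ with coin $1$ with probability $p_K^\omega(y,z)$, and with coin $0$ with probability $p^\omega(y,z)-p_K^\omega(y,z)$.

From now on, a \emph{path} is a nearest neighbour path together with a coin for each step and a label, open or closed, for each position. The trajectory of the walk is a path, with labels read from $\omega$. For a finite path $\pi$ starting at $x$, let $P^\omega(\pi)$ be the $P_x^\omega$-probability that the trajectory begins with $\pi$. It depends only on the edges incident to $\pi$. By the Markov property, $P^\omega(\pi\beta)=P^\omega(\pi)P^\omega(\beta)$ for a concatenation $\pi\beta$.

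Let $\theta_n$ be the time shift. For a finite or infinite path put, with $\inf\varnothing=\infty$,
\[
D\coloneqq\inf\big\{n\ge1:\ h(X_n)\le h(X_0),\ \text{ or }\ \|X_{n-1}-X_0\|\le1\text{ and }\varepsilon_n=0\big\}.
\]

\begin{definition}
A finite path ending at $x$ is a \emph{ladder path} if its last label is open and all its earlier positions have level at most $h(x)-\kappa$. A path is \emph{escaping} if its first label is open and $D=\infty$. For a finite escaping path $\beta$ starting at $x$, we set $Q^\omega(\beta)\coloneqq P^{\omega^x}(\beta)$.
\end{definition}

\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item[(i)] All edges incident to a ladder path $\pi$ ending at $x$ belong to $\mathcal L^x$. In particular, $P^\omega(\pi)$ depends only on $\mathcal L^x$.
\item[(ii)] For a finite escaping path $\beta$ starting at $x$, we have $P^\omega(\beta)=\indi{x\text{ open}}Q^\omega(\beta)$. Moreover, $Q^\omega(\beta)$ depends only on the edges that are incident to $\beta$ and lie outside $\mathcal L^x$.
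\end{enumerate}
\end{lemma}

\begin{proof}
(i) The neighbours of an earlier position of $\pi$ have level at most $h(x)$.

(ii) If $x$ is closed, then $P^\omega(\beta)=0$. If $x$ is open, passing from $\omega$ to $\omega^x$ changes neither the labels, nor $p_K^\omega$, nor $p^\omega(y,\cdot)$ for $\|y-x\|>1$. The steps of $\beta$ from the remaining vertices $y$ all have coin $1$, so $P^\omega(\beta)=Q^\omega(\beta)$. Finally, $Q^\omega(\beta)$ does not depend on $\mathcal E_x$, and every other edge incident to $\beta$ has an endpoint of level greater than $h(x)$.
\end{proof}

For a measurable set $A$ of infinite paths, let $Q_x^\omega(A)\coloneqq P_x^{\omega^x}(A\cap\{D=\infty\})$. Sum (ii) over the escaping paths of length $m$ in a given cylinder set, let $m\to\infty$, and apply the monotone class theorem. This gives
\begin{equation}\label{eq:Q}
P_x^\omega(A\cap\{\text{escaping}\})=\indi{x\text{ open}}Q_x^\omega(A),\quad\text{and $Q_x^\omega(A)$ depends only on edges outside $\mathcal L^x$.}
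\end{equation}

\subsection{Regeneration times and annealed results}

Set $R_0=0$. If $R_j<\infty$, let $T_j$ be the first time at which the level exceeds $\max_{i\le R_j}h(X_i)$. Let $\sigma_{j+1}$ be the first $n\ge T_j+2$ such that $X_n$ is open, the last two steps are equal to $e_1$, and $h(X_i)<h(X_{n-2})$ for $T_j\le i<n-2$. Put $R_{j+1}=\sigma_{j+1}+D\circ\theta_{\sigma_{j+1}}$. We call $\sigma_j$ an \emph{attempt}, and say that it \emph{fails} at time $R_j$ if $R_j<\infty$. These are stopping times of the path, and a new attempt is made only after the previous one has failed.

The time $\tau_1$ is the attempt that never fails. Put $\tau_0=0$ and $\tau_{k+1}=\tau_k+\tau_1\circ\theta_{\tau_k}$. By construction, for $k\ge1$ the path up to time $\tau_k$ is a ladder path, the path from time $\tau_k$ on is escaping, and
\begin{equation}\label{eq:gain}
h(X_{\tau_k})\ge h(X_{\tau_{k-1}})+2\kappa .
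\end{equation}

The \emph{block} $\xi_k$ is the path between times $\tau_k$ and $\tau_{k+1}$, translated to start at $0$. It belongs to the countable set $\mathbb B$ of finite paths starting at $0$. For $b\in\mathbb B$, we write $|b|$ for its number of steps, $\Delta(b)$ for its endpoint and $\chi(b)$ for its Euclidean diameter.

Let $v$ and $\Sigma$ be the mean and the covariance matrix of $\Delta(\xi_1)$ under $\Pf_0$. Let $v_0=v/\|v\|$, and let $P_{v_0}$ be the orthogonal projection on $\mathbb Rv_0$. With $\Inv(u)\coloneqq\inf\{s:\bP(c_*>s)\le1/u\}$, define
\[
Z_n(t)\coloneqq\frac{X_{\tau_{\floor{nt}}}-ntv}{\sqrt n},\qquad S_n(t)\coloneqq\frac{\tau_{\floor{nt}}}{\Inv(n)},\qquad W_n\coloneqq(Z_n,S_n).
\]

\begin{theorem}[Fribergh and Kious \cite{FK18}]\label{thm:FK}
Let $d\ge2$ and $M<\infty$. For all $K$ large enough, the following holds.
\begin{enumerate}
\item[(a)] The $\tau_k$ are $\Pf_0$-almost surely finite, $v$ and $\Sigma$ are well defined, and $\Ef_0[\chi(\xi_0)^M]<\infty$.
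\item[(b)] There is $c_\infty>0$ such that, for every $T>0$, the process $W_n$ converges in law under $\Pf_0$ to $(\sqrt\Sigma B,c_\infty\mathcal S_\gamma)$ in $D^d([0,T])\times D^1([0,T])$ with the $J_1\times M_1$-topology. Here $B$ and $\mathcal S_\gamma$ are as in Theorem~\ref{thm:main}.
\item[(c)] The matrix $(I_d-P_{v_0})\sqrt\Sigma$ has rank $d-1$.
\end{enumerate}
\end{theorem}

In \cite{FK18}, part (a) is contained in Theorems~5.1 and~5.4 and Lemma~6.1, part (b) is Lemma~11.2, and part (c) is the assertion on $M_d$ in Theorem~1.2. We take $M=24d$ and fix such a $K$ for the rest of the article. Note that $h(v)\ge2\kappa$, by \eqref{eq:gain}.

\subsection{The quenched law of a block}

\begin{lemma}\label{lem:consistent}
Let $\zeta,\zeta'$ be infinite paths from $0$ that coincide up to time $m$.
\begin{enumerate}
\item[(i)] If $\tau_1(\zeta)\le m$ and $\tau_1(\zeta')\le m$, then $\tau_1(\zeta)=\tau_1(\zeta')$ and $D(\zeta)=D(\zeta')$.
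\item[(ii)] If $\tau_k(\zeta)=m$ and $D(\theta_m\zeta')=\infty$, then $\tau_j(\zeta')=\tau_j(\zeta)$ for all $j\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\tau_1(\zeta)<\tau_1(\zeta')$, then $\tau_1(\zeta)$ is an attempt of $\zeta'$ that fails before time $m$. It then fails for $\zeta$ too, which is absurd. By symmetry, the two times are equal. From time $\tau_1$ on the level is at least $2\kappa$, so $D$ is either at most $\tau_1$ or infinite. Hence $D(\zeta)=D(\zeta')$.

(ii) Let $1\le j<k$ and $s=\tau_j(\zeta)$. For $\zeta'$, an attempt at time $s$ does not fail up to time $m$. It cannot fail later, because from time $m$ on the level of $\zeta'$ exceeds its level at time $s$ by at least $2\kappa$. An attempt at time $m$ never fails, by assumption. All the other attempts made in the construction of $\tau_1(\zeta),\dots,\tau_k(\zeta)$ fail before time $m$. The construction therefore runs identically for $\zeta$ and $\zeta'$.
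\end{proof}

For $k\ge1$, let $\Pi_k(x)$ be the set of paths from $0$ to $x$ obtained by stopping some infinite path at its time $\tau_k$. By Lemma~\ref{lem:consistent}(ii), the trajectory up to $\tau_k$ equals a given $\pi\in\Pi_k(x)$ if and only if the trajectory consists of $\pi$ followed by an escaping path. The same lemma shows that $\pi$ determines $k$ and the blocks $\xi_0,\dots,\xi_{k-1}$. The Markov property and \eqref{eq:Q} now give
\begin{equation}\label{eq:factor}
P_0^\omega\big(\text{the path up to $\tau_k$ is $\pi$, and }\theta_{\tau_k}X\in A\big)=P^\omega(\pi)\,Q_x^\omega(A),\qquad\pi\in\Pi_k(x).
\end{equation}
The two factors are $\bP$-independent, by Lemma~\ref{lem:weights}(i) and \eqref{eq:Q}.

Let $p$ be the total mass of $\bE[Q_0^\omega]$. It is positive by \eqref{eq:factor}, since $\tau_1<\infty$ almost surely. Put $\widehat\Pf\coloneqq p^{-1}\bE[Q_0^\omega]$. By \eqref{eq:Q}, this is $\Pf_0$ conditioned on the trajectory being escaping. Averaging \eqref{eq:factor} shows that under $\Pf_0$ the recentred path after $\tau_k$ has law $\widehat\Pf$, and is independent of the path up to $\tau_k$. Hence the blocks are independent under $\Pf_0$, those with $k\ge1$ have law $\nu\coloneqq\widehat\Pf(\xi_0\in\cdot)$, and under $\widehat\Pf$ all blocks are i.i.d.\ with law $\nu$. Also, $\nu(\chi^M)<\infty$ by Theorem~\ref{thm:FK}(a).

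The quenched counterpart of $\nu$ is the sub-probability measure on $\mathbb B$ given by
\[
\nu_x^\omega(b)\coloneqq Q_x^\omega(\xi_0=b),\qquad\text{which satisfies}\qquad\bE[\nu_x^\omega]=p\nu .
\]
It is almost a local function of $\omega$. For $R\ge1$, let $\mathcal B_x$ be the set of edges with an endpoint within distance $R$ of $x$. Let $\bar\nu_x^\omega$ be obtained from $\nu_x^\omega$ by integrating out the conductances outside $\mathcal B_x$.

\begin{lemma}\label{lem:local}
The sub-probability measure $\bar\nu_x^\omega$ depends only on $\mathcal B_x\setminus\mathcal L^x$, has mean $p\nu$, and satisfies $\bE\|\nu_x^\omega-\bar\nu_x^\omega\|_1\le CR^{-M}$.
\end{lemma}

\begin{proof}
In view of \eqref{eq:Q}, only the last claim needs a proof, and we may take $x=0$. Let $\omega'$ be $\omega$ with the conductances outside $\mathcal B_0$ resampled. Couple the walks in $\omega$ and $\omega'$ so that their paths coincide as long as they stay within distance $R$ of $0$. If both first blocks have diameter at most $R$, then by Lemma~\ref{lem:consistent}(i) the two walks have the same $\xi_0$ and the same $D$. When $0$ is open, $\nu_0^\omega(b)=P_0^\omega(\xi_0=b,D=\infty)$, and likewise for $\omega'$. Thus
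\[
\indi{0\text{ open}}\,\|\nu_0^\omega-\nu_0^{\omega'}\|_1\le2P_0^\omega(\chi(\xi_0)>R)+2P_0^{\omega'}(\chi(\xi_0)>R).
\]
The two factors on the left are independent, so Theorem~\ref{thm:FK}(a) gives $\bE\|\nu_0^\omega-\nu_0^{\omega'}\|_1\le CR^{-M}$. We conclude by Jensen's inequality, since $\bar\nu_0^\omega=\bE[\nu_0^{\omega'}\mid\omega]$.
\end{proof}

\section{Common ladder points}\label{sec:ladder}

Let $q(x)$ be the sum of $P^\omega(\pi)$ over all ladder paths $\pi$ from $0$ to $x$. Such a path ends at its first visit to $x$, so $q(x)\le1$ is the quenched probability that the walk begins with one of them. Hence $q(x)^2$ is the probability that $x$ is a ladder point of two independent walks in $\omega$. The goal of this section is the following bound.

\begin{proposition}\label{prop:ladder}
For all $N\ge1$,
\[
\sum_{x\colon h(x)\le N}\bE[q(x)^2]\le CN^{2/3}.
\]
\end{proposition}

\subsection{Independent environments}

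We first move two walks apart by hand. For an integer $m\ge1$, consider the following two paths from $0$, with all labels open and all coins equal to $1$:
\begin{itemize}
\item $\alpha^1$ makes $3+\floor{mh(e_2)/\kappa}$ steps $e_1$;
\item $\alpha^2$ makes one step $e_1$, then $m$ steps $e_2$, then two steps $e_1$.
\end{itemize}
Both are escaping ladder paths, and they remain so if their last step is removed. Their endpoints $a^1,a^2$ satisfy
\begin{equation}\label{eq:start}
a^2-a^1\in mu+[0,1)e_1,\qquad\text{where }u\coloneqq e_2-\kappa^{-1}h(e_2)e_1 .
\end{equation}
Since $h(u)=0$, their levels differ by less than $\kappa$. Put $H\coloneqq h(a^1)\vee h(a^2)$. Two paths $\beta^1,\beta^2$ starting at $a^1,a^2$ are called \emph{separated} if, for $\{i,j\}=\{1,2\}$, every vertex of $\beta^i$ other than $a^i$ is at distance greater than $1$ from $\alpha^j\beta^j$.

\begin{lemma}\label{lem:indep}
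One can choose $m$ and $c>0$ so that the following holds for all $N\ge H$. Take two independent paths of law $\widehat\Pf$, translate them to start at $a^1$ and $a^2$, and stop each when its level first exceeds $N$. Then they are separated with probability at least $cN^{-2/3}$.
\end{lemma}

\begin{proof}
We write $P$ and $E$ for the law of the two paths and its expectation. As $u\ne0$ and $h(u)=0<h(v)$, there is a unit vector $w$ with $w\cdot v=0$ and $w\cdot u>0$. The function $Y(b)\coloneqq\Delta(b)\cdot w$ satisfies $|Y|\le\chi$ and $\nu(Y)=0$. Moreover $\nu(Y^2)=\|\sqrt\Sigma w\|^2>0$, by Theorem~\ref{thm:FK}(c).

Start from $\alpha^1$ and $\alpha^2$. At each step $t\ge1$, extend the path whose endpoint has the lower level (the first path in case of a tie) by its next block, and call this block $\eta_t$. The choice of the path depends only on the earlier blocks, so the $\eta_t$ are i.i.d.\ with law $\nu$. Let $x_t^1,x_t^2$ be the endpoints after step $t$, and let
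\[
G_t\coloneqq(x_t^2-x_t^1)\cdot w .
\]
Then $G_t=G_{t-1}\pm Y(\eta_t)$, with a sign determined by $\eta_1,\dots,\eta_{t-1}$, so $G$ is a martingale. Let $s_0\ge8\kappa^{-3}$ be a constant, to be fixed in Step~1 independently of $m$. By \eqref{eq:start}, we can then choose $m$ so that $G_0>s_0$. Define
\[
\mathcal A_t\coloneqq\big\{G_j\ge s_0\text{ and }\chi(\eta_j)^3\le G_{j-1}\text{ for all }1\le j\le t\big\}.
\]

\medskip
\textit{Step 1: $P(\mathcal A_t)\ge ct^{-2/3}$ for $t\ge1$.} Let $f(s)\coloneqq s+1/s-s_0-1/s_0$. Then $f\le0$ on $[1,s_0]$, and $0<f(s)\le s$ for $s>s_0$. If $s\ge s_0$ and $|y|\le s^{1/3}$, then $1\le s+y\le2s$, so
\[
f(s+y)-f(s)=(1-s^{-2})y+\frac{y^2}{s^2(s+y)}\ge(1-s^{-2})y+\frac{y^2}{2s^3}.
\]
Using $\nu(Y)=0$, we get for either sign
\[
\nu\big(f(s\pm Y);\chi^3\le s\big)\ge f(s)+\frac{\nu(Y^2;\chi^3\le s)}{2s^3}-\nu(s+\chi;\chi^3>s).
\]
The last term is at most $2\nu(\chi^{15})s^{-4}$ in absolute value, and $\nu(Y^2;\chi^3\le s)\to\nu(Y^2)>0$ as $s\to\infty$. We fix $s_0$ so large that the right-hand side is at least $f(s)$ for all $s\ge s_0$. Removing the outcomes with $s\pm Y<s_0$ can only increase the left-hand side. Hence $E[f(G_t);\mathcal A_t]$ is non-decreasing in $t$. Burkholder's inequality gives $E[G_t^4]\le Ct^2$, so by H\"older's inequality
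\[
0<f(G_0)\le E[G_t;\mathcal A_t]\le Ct^{1/2}P(\mathcal A_t)^{3/4}.
\]

\medskip
\textit{Step 2: on $\mathcal A_t$, each new vertex added at step $t$ is at distance greater than $1$ from the other path built so far.} The \emph{last piece} of a path is its most recent block, or the last step of $\alpha^i$ if it has received no block. At every stage,
\begin{equation}\label{eq:inv}
\text{each last piece starts at a level not exceeding that of either endpoint.}
\end{equation}
This holds initially because $|h(a^1)-h(a^2)|<\kappa$, and it persists because we always extend the lower path.

Suppose that step $t$ extends the first path; the other case is identical. Let $y$ be a new vertex, and let $z$ be the start of the last piece of the second path. As blocks are escaping, $h(y)>h(x_{t-1}^1)\ge h(z)$. The second path up to $z$ is a ladder path, so its positions before $z$ have level less than $h(y)-\kappa$. They are therefore at distance greater than $1$ from $y$.

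It remains to consider the last piece of the second path. We claim that its diameter is at most $(2G_{t-1})^{1/3}$. This is clear if it is a single step. Otherwise it is the block added at some step $j<t$, and its diameter is at most $s^{1/3}$, where $s\coloneqq G_{j-1}$. Each of the steps $j+1,\dots,t-1$ raised the first endpoint by at least $2\kappa$, and its level remained between the levels of the two ends of that block. Hence
\[
t-j\le1+\frac{s^{1/3}}{2\kappa}\le\frac{s^{1/3}}\kappa .
\]
On $\mathcal A_t$ we have $G_i\ge G_{i-1}-G_{i-1}^{1/3}$ for $i\le t$. Since $r\mapsto r-r^{1/3}$ increases on $[1,\infty)$, each step lowers $G\wedge s$ by at most $s^{1/3}$. Thus $G_{t-1}\ge s-s^{2/3}/\kappa\ge s/2$, which proves the claim. The distance from $y$ to the last piece of the second path is then at least
\[
\|x_{t-1}^2-x_{t-1}^1\|-\chi(\eta_t)-(2G_{t-1})^{1/3}\ge G_{t-1}-G_{t-1}^{1/3}-(2G_{t-1})^{1/3}>1,
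\]
because $G_{t-1}\ge8$.

\medskip
\textit{Step 3: conclusion.} Take $t=\lceil N/\kappa\rceil$. After $t$ steps one of the paths has received at least $t/2$ blocks, so its last piece starts at level at least $3\kappa+2\kappa(t/2-1)>N$. By \eqref{eq:inv}, both paths have passed level $N$. On $\mathcal A_t$, Step~2 applies at each of the steps $1,\dots,t$, so the stopped paths are separated. Step~1 finishes the proof.
\end{proof}

\subsection{Identical environments}

We keep $m$, and hence $H$, as in Lemma~\ref{lem:indep}. Let $\mathcal C_N(x)$ be the set of finite escaping paths from $x$ that end when their level first exceeds $N$. Let $\Gamma_N$ be the set of pairs of paths in $\mathcal C_N(0)$ with no common vertex of level greater than $H$.

\begin{lemma}\label{lem:same}
For all $N\ge H$,
\[
r_N\coloneqq\sum_{(\rho^1,\rho^2)\in\Gamma_N}\bE\big[Q^\omega(\rho^1)Q^\omega(\rho^2)\big]\ge cN^{-2/3}.
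\]
\end{lemma}

\begin{proof}
Let $\beta^1\in\mathcal C_N(a^1)$ and $\beta^2\in\mathcal C_N(a^2)$ be separated. Then $(\alpha^1\beta^1,\alpha^2\beta^2)\in\Gamma_N$, and Lemma~\ref{lem:weights} gives $Q^\omega(\alpha^i\beta^i)=Q^\omega(\alpha^i)Q^\omega(\beta^i)$. The edges on which $Q^\omega(\beta^i)$ depends lie outside $\mathcal L^{a^i}$, so they are not incident to $\alpha^i$. They have an endpoint on $\beta^i$ other than $a^i$, so they are not incident to $\alpha^j\beta^j$ for $j\ne i$ either. Therefore
\[
\bE\big[Q^\omega(\alpha^1\beta^1)Q^\omega(\alpha^2\beta^2)\big]=\bE\big[Q^\omega(\alpha^1)Q^\omega(\alpha^2)\big]\;\bE[Q^\omega(\beta^1)]\;\bE[Q^\omega(\beta^2)].
\]
The first factor is a positive constant, because all the vertices of $\alpha^1$ and $\alpha^2$ are open with positive probability. By the definition of $\widehat\Pf$, we have $\bE[Q^\omega(\beta^i)]\ge p\,\widehat\Pf(\text{the path begins with }\beta^i-a^i)$. Now sum over the separated pairs and apply Lemma~\ref{lem:indep}.
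\end{proof}

\subsection{The last-exit decomposition}

\begin{proof}[Proof of Proposition~\ref{prop:ladder}]
We may assume $N\ge H$. Note that $q(x)=0$ if $h(x)<0$. Run two walks from $0$, independently, in the same environment. For $0\le h(x)\le N$, let $\mathcal J_x$ be the event that, for some $(\rho^1,\rho^2)\in\Gamma_N$ and for $i=1,2$, the $i$-th walk begins with a ladder path to $x$ followed by the translate $x+\rho^i$. These pieces are determined by the trajectories, since they end at the first visit to $x$ and at the first passage above level $h(x)+N$. By Lemma~\ref{lem:weights} and translation invariance, the annealed probability of $\mathcal J_x$ is
\[
\bE\Big[q(x)^2\sum_{(\rho^1,\rho^2)\in\Gamma_N}Q^\omega(x+\rho^1)Q^\omega(x+\rho^2)\Big]=\bE[q(x)^2]\,r_N .
\]

Suppose that $\mathcal J_x$ and $\mathcal J_y$ both occur, with $x\ne y$ and $h(x)\le h(y)$. Each walk reaches both $x$ and $y$ by ladder paths. So $h(y)\ge h(x)+\kappa$, and each walk reaches $y$ after $x$ and before its level exceeds $h(y)\le h(x)+N$. Thus $y-x$ is a common vertex of the paths $\rho^1,\rho^2$ that appear in $\mathcal J_x$, and so $h(y)\le h(x)+H$.

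It follows that at most $1+H/\kappa$ of the events $\mathcal J_x$ occur simultaneously. Taking expectations,
\[
r_N\sum_{x\colon h(x)\le N}\bE[q(x)^2]\le1+H/\kappa,
\]
and we conclude by Lemma~\ref{lem:same}.
\end{proof}

\section{Concentration of the quenched expectation}\label{sec:conc}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
We may assume $\nu(\delta^2)<\infty$. We write $F$ for $F(\xi_1,\dots,\xi_n)$.

\medskip
\textit{Step 1: expansion over the vertices.} Let $F_k(b_1,\dots,b_k)$ be obtained from $F$ by integrating its last $n-k$ arguments against $\nu$, and let $g_k\coloneqq F_k-F_{k-1}$. Then $F-\Ef_0[F]=\sum_{k=1}^ng_k(\xi_1,\dots,\xi_k)$.

Let $\Pi(x)$ be the disjoint union of $\Pi_1(x),\dots,\Pi_n(x)$. If $\pi\in\Pi_k(x)$ has blocks $b_0,\dots,b_{k-1}$, put $g_\pi(b)\coloneqq g_k(b_1,\dots,b_{k-1},b)$. Then
\begin{equation}\label{eq:g}
\nu(g_\pi)=0,\qquad|g_\pi|\le2,\qquad|g_\pi|\le\bar\delta\coloneqq\delta+\nu(\delta).
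\end{equation}
By \eqref{eq:factor}, for $\bP$-almost every $\omega$,
\begin{equation}\label{eq:expansion}
E_0^\omega[F]-\Ef_0[F]=\sum_{x\in\Zd}U_x,\qquad\text{where }U_x\coloneqq\sum_{\pi\in\Pi(x)}P^\omega(\pi)\,\nu_x^\omega(g_\pi).
\end{equation}

Let $q_n(x)\coloneqq\sum_{\pi\in\Pi(x)}P^\omega(\pi)\le q(x)$. This depends only on $\mathcal L^x$, and averaging \eqref{eq:factor} gives $p\,\bE[q_n(x)]=\sum_{k=1}^n\Pf_0(X_{\tau_k}=x)$. We deduce that
\begin{equation}\label{eq:qn}
\sum_x\bE[q_n(x)]=\frac np\qquad\text{and}\qquad\sum_x\bE[q_n(x)^2]\le Cn^{2/3}.
\end{equation}
For the second bound, apply Proposition~\ref{prop:ladder} with $N=(h(v)+1)n$. Since $q_n\le1$, the vertices with $h(x)>N$ contribute at most $(n/p)\,\Pf_0(h(X_{\tau_n})>N)$, which is bounded by Chebyshev's inequality.

\medskip
\textit{Step 2: localisation.} Let $R\coloneqq n^{1/(12d)}$, and define $\bar U_x$ as $U_x$ with $\bar\nu_x^\omega$ in place of $\nu_x^\omega$. Both $|U_x|$ and $|\bar U_x|$ are at most $2q_n(x)$, so their series converge absolutely in $L^1(\bP)$. The variable $q_n(x)$ is independent of $(\nu_x^\omega,\bar\nu_x^\omega)$. By Lemma~\ref{lem:local}, \eqref{eq:qn} and the choice $M=24d$,
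\begin{equation}\label{eq:error}
\sum_x\bE|U_x-\bar U_x|\le2\sum_x\bE[q_n(x)]\;\bE\|\nu_x^\omega-\bar\nu_x^\omega\|_1\le CnR^{-M}=Cn^{-1}.
\end{equation}
By \eqref{eq:g} and the Cauchy--Schwarz inequality, $\bar U_x^2\le q_n(x)^2\,\bar\nu_x^\omega(\bar\delta^2)$. The same independence gives
\begin{equation}\label{eq:diag}
\bE[\bar U_x^2]\le\bE[q_n(x)^2]\;p\,\nu(\bar\delta^2)\le4\nu(\delta^2)\,\bE[q_n(x)^2].
\end{equation}

\medskip
\textit{Step 3: orthogonality.} Let $\|x-y\|>2R+1$ and, say, $h(x)\le h(y)$. The variable $\bar U_x$ depends only on $\mathcal L^x\cup\mathcal B_x\subset\mathcal L^y\cup\mathcal B_x$. For $\pi\in\Pi(y)$, the weight $P^\omega(\pi)$ depends only on $\mathcal L^y$. On the other hand, $\bar\nu_y^\omega$ depends only on $\mathcal B_y\setminus\mathcal L^y$, which is disjoint from $\mathcal L^y\cup\mathcal B_x$. Hence, by \eqref{eq:g},
\[
\bE[\bar U_x\bar U_y]=\sum_{\pi\in\Pi(y)}\bE[\bar U_xP^\omega(\pi)]\;p\,\nu(g_\pi)=0 .
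\]
For the other pairs we use $2\bar U_x\bar U_y\le\bar U_x^2+\bar U_y^2$. With \eqref{eq:qn} and \eqref{eq:diag} we obtain, first for finite sums and then by Fatou's lemma,
\[
\bE\Big[\Big(\sum_x\bar U_x\Big)^2\Big]\le CR^d\sum_x\bE[\bar U_x^2]\le Cn^{1/12}n^{2/3}\nu(\delta^2)=Cn^{3/4}\nu(\delta^2).
\]
Together with \eqref{eq:expansion} and \eqref{eq:error}, this proves the theorem.
\end{proof}

\section{Quenched convergence}

We first transfer Theorem~\ref{thm:FK}(b) to the quenched law along the ninth powers. No other scales are needed, because the ratio of consecutive ninth powers tends to $1$.

\begin{proposition}\label{prop:joint}
For $\bP$-almost every $\omega$ and every integer $A\ge1$, the process $W_{j^9}$ converges in law under $P_0^\omega$, as $j\to\infty$, to $(\sqrt\Sigma B,c_\infty\mathcal S_\gamma)$ in $D^d([0,A])\times D^1([0,A])$ with the $J_1\times M_1$-topology.
\end{proposition}

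\begin{proof}
Fix $A$; the constants below may depend on it. Remove the contribution of $\xi_0$ by setting
\[
W_n^*(t)=(Z_n^*(t),S_n^*(t))\coloneqq W_n(t)-\indi{nt\ge1}\Big(\frac{X_{\tau_1}}{\sqrt n},\frac{\tau_1}{\Inv(n)}\Big).
\]
On $[0,A]$ this is a function of $\xi_1,\dots,\xi_{An}$. Since $W_n-W_n^*\to0$ uniformly, almost surely, the two processes have the same limits in law, annealed or quenched.

The $J_1\times M_1$-topology is separable, and it is induced by a metric that is at most the sum of the uniform distances of the two components \cite[Chapter~12]{Whi02}. As in any separable metric space, convergence in law can be tested on a countable family of $1$-Lipschitz functions $\Phi$ with $|\Phi|\le1$. For such a $\Phi$, the function $F=\Phi(W_n^*)$ satisfies the assumption of Theorem~\ref{thm:conc} with $An$ blocks and
\[
\delta_n(b)\coloneqq\frac{\chi(b)}{\sqrt n}+\Big(\frac{|b|}{\Inv(n)}\wedge2\Big).
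\]
By Theorem~\ref{thm:FK}(b), the quantity $\nu(e^{-|\cdot|/\Inv(n)})^{n-1}=\Ef_0[e^{-S_n^*(1)}]$ has a positive limit. Hence $\nu(1-e^{-|\cdot|/\Inv(n)})\le C/n$. As $(s\wedge2)^2\le C(1-e^{-s})$ for $s\ge0$, we get $\nu(\delta_n^2)\le C/n$. Theorem~\ref{thm:conc} then yields
\[
\bE\,\big|E_0^\omega[\Phi(W_n^*)]-\Ef_0[\Phi(W_n^*)]\big|\le Cn^{-1/8}.
\]
This is summable along $n=j^9$. So, for $\bP$-almost every $\omega$, the difference tends to $0$ along this sequence for every $\Phi$ in the countable family. Theorem~\ref{thm:FK}(b) identifies the limit.
\end{proof}

The last step is the usual inversion of the clock, as in \cite[Section~11]{FK18}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\nu(\chi^2)<\infty$, we have $\Pf_0$-almost surely
\begin{equation}\label{eq:max}
k^{-1/2}\max_{i\le k}\chi(\xi_i)\longrightarrow0\qquad\text{as }k\to\infty .
\end{equation}
Fix $\omega$ such that \eqref{eq:max} holds $P_0^\omega$-almost surely and the conclusion of Proposition~\ref{prop:joint} holds. We work under $P_0^\omega$.

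For large $n$, let $m=m(n)$ be the largest ninth power not exceeding $n^\gamma/L(n)$. Then $m\sim n^\gamma/L(n)$. Moreover $\Inv(m)\sim n$, because $\Inv$ is a regularly varying asymptotic inverse of $s\mapsto s^\gamma/L(s)$ \cite[Theorem~1.5.12]{BGT87}. Define
\[
V_n(t)\coloneqq S_m^{-1}\Big(\frac{nt}{\Inv(m)}\Big)\qquad\text{and}\qquad V(t)\coloneqq(c_\infty\mathcal S_\gamma)^{-1}(t).
\]
Then $mV_n(t)$ is the integer $k$ such that $\tau_{k-1}\le nt<\tau_k$. As $X_{\tau_k}=kv+\sqrt m\,Z_m(k/m)$, we have
\begin{equation}\label{eq:approx}
\sup_{t\le T}\big\|X_{\floor{nt}}-mV_n(t)\,v-\sqrt m\,Z_m(V_n(t))\big\|\le\max_{i\le mV_n(T)}\chi(\xi_i).
\end{equation}

Fix an integer $A\ge1$. By Skorohod's representation theorem, we may realise the convergence in Proposition~\ref{prop:joint} almost surely. Then $Z_m\to\sqrt\Sigma B$ uniformly on $[0,A]$, and $S_m\to c_\infty\mathcal S_\gamma$ at the continuity points of the limit in $[0,A]$. Since $\mathcal S_\gamma$ is strictly increasing, $V_n\wedge A\to V\wedge A$ pointwise. These functions are monotone and the limit is continuous, so the convergence is uniform on $[0,T]$. Consequently $Z_m(V_n\wedge A)\to\sqrt\Sigma B_{V\wedge A}$ uniformly on $[0,T]$ as well. Furthermore, $\limsup_nP_0^\omega(V_n(T)\ge A)$ is at most the probability that $V(T)\ge A$, which tends to $0$ as $A\to\infty$. We can therefore remove the truncation, and we get
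\begin{equation}\label{eq:pair}
(V_n,\,Z_m\circ V_n)\overset{(\mathrm d)}{\longrightarrow}\big(V,\sqrt\Sigma B_V\big)\overset{(\mathrm d)}{=}\big(c_\infty^{-\gamma}\mathcal S_\gamma^{-1},\;c_\infty^{-\gamma/2}\sqrt\Sigma B_{\mathcal S_\gamma^{-1}}\big)
\end{equation}
in the uniform topology on $[0,T]$. The equality in law follows from the independence and the self-similarity of $\mathcal S_\gamma$ and $B$. The uniform topology causes no measurability problem here, since the discrete processes take countably many values and the limits are continuous.

In particular $V_n(T)$ is tight. By \eqref{eq:max}, the right-hand side of \eqref{eq:approx} is then $o(\sqrt m)$ in probability. Dividing \eqref{eq:approx} by $m$ and using \eqref{eq:pair} gives \eqref{eq:main1}, with $C_\infty\coloneqq c_\infty\|v\|^{-1/\gamma}$. Applying $I_d-P_{v_0}$, which sends $v$ to $0$, and dividing by $\sqrt m$ gives \eqref{eq:main2} in the uniform topology, hence in the $J_1$-topology, with
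\[
M_d\coloneqq c_\infty^{-\gamma/2}(I_d-P_{v_0})\sqrt\Sigma .
\]
This matrix has rank $d-1$ by Theorem~\ref{thm:FK}(c), and $v_0\cdot\vec\ell>0$ because $h(v)\ge2\kappa$.
\end{proof}

\end{document}
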